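# Grassmannian polylogarithms, affine simplices, and the Borel class

Claude

*Autonomous unpublished manuscript*

**Contents**

1. Introduction
2. The Grassmannian polylogarithm as the volume of an affine simplex
3. The symmetric space and the Borel class

## 1 Introduction

**Abstract.** We give a short proof of Goncharov's theorem that the Grassmannian $n$-logarithm represents a non-zero rational multiple of the Borel class of $GL_n(\mathbb C)$. Up to this factor, the two cocycles are integrals of the same constant form over two simplices in an affine space. We join the simplices by straight segments and apply the Stokes formula. This gives both the factor and an explicit coboundary, valid for all configurations.

**1. The Grassmannian $n$-logarithm.** Throughout,
$$
n\ge 2,\qquad m=2n-1,\qquad G=GL_n(\mathbb C),\qquad \mathbb R(n-1)=(2\pi i)^{n-1}\mathbb R .
$$
We write $\mathrm{Alt}_m$ for the signed sum over permutations of $m$ arguments, without division by $m!$.

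Let $P$ be the projective space of row vectors $z\in\mathbb C^n$. Its real dimension is $m-1$. A non-zero column vector $v$ defines a point $[v]\in\mathbb{CP}^{n-1}$ and, dually, the hyperplane $zv=0$ in $P$. For non-zero rational functions $f_1,\dots,f_m$ on $P$ put
$$
r_{m-1}(f_1,\dots,f_m)=\frac1{m!}\,\mathrm{Alt}_m\sum_{j=0}^{n-1}\binom m{2j+1}\log|f_1|\bigwedge_{k=2}^{2j+1}d\log|f_k|\wedge\bigwedge_{k=2j+2}^{m}i\,d\arg f_k .
$$
The Grassmannian $n$-logarithm, with the sign convention of [G, Section 5.2], is
$$
\mathcal L_n^G([v_0],\dots,[v_m])=(2\pi i)^{1-n}\int_P r_{m-1}\Bigl(\frac{zv_1}{zv_0},\dots,\frac{zv_m}{zv_0}\Bigr).\tag{1}
$$
The points need not be in general position. We check in Chapter 2 that the integral converges and depends only on the points $[v_j]$.

**2. The Borel class.** The measurable cohomology of $G$ is computed by the Borel functions on $G^{k+1}$ invariant under left translation. The differential $\delta$ is the alternating sum over omitted arguments.

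Let $\mathbb H=G/U(n)$, with base point $e$. We identify a Hermitian matrix $X$ with the tangent vector at $t=0$ to $\exp(tX)e$. Let $\omega$ be the invariant $m$-form on $\mathbb H$ with
$$
\omega_e(X_1,\dots,X_m)=\mathrm{Alt}_m\,\mathrm{tr}(X_1\cdots X_m).
$$
Like every invariant form on a symmetric space, it is closed.

Let $\gamma(p,q,\tau)$, $0\le\tau\le1$, be the geodesic from $p$ to $q$. Geodesic simplices $I_{p_0,\dots,p_k}:\Delta^k\to\mathbb H$ are defined in barycentric coordinates by $I_{p_0}=p_0$ and
$$
I_{p_0,\dots,p_k}\bigl((1-\tau)t,\tau\bigr)=\gamma\bigl(I_{p_0,\dots,p_{k-1}}(t),p_k,\tau\bigr),\qquad t\in\Delta^{k-1}.
$$
They are equivariant and compatible with faces. On the interior of $\Delta^k$ they are smooth, jointly with the vertices. They are also Lipschitz, by induction: $\gamma$ is smooth, and its derivative in $p$ is $O(1-\tau)$ on compact sets. The Stokes formula shows that
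$$
B(g_0,\dots,g_m)=\int_{\Delta^m}I^*_{g_0e,\dots,g_me}\,\omega
$$
is a cocycle [D]. Its class is the Borel class $b_{2n-1}$ [Bo], normalized as in [G, Section 5.4]. That section works on $SL_n(\mathbb C)/SU(n)$, from which $\omega$ is pulled back.

**3. The comparison theorem.** We prove Theorem 1.1 of [G] in the following precise form.

**Theorem 1.1.** *Put*
$$
c_n=\frac{(-4)^{n-1}\,(n-1)!^2}{(2n-1)!}.
$$
*For each $x\in\mathbb{CP}^{n-1}$ there is an invariant Borel function $\eta:G^m\to\mathbb R(n-1)$ such that*
$$
\mathcal L_n^G(g_0x,\dots,g_mx)=c_n\,(B+\delta\eta)(g_0,\dots,g_m)\tag{2}
$$
*for all $g_0,\dots,g_m\in G$. In particular, the left side is a measurable cocycle, and its class is the non-zero rational multiple $c_nb_{2n-1}$ of the Borel class.*

The idea is to place the functions $\log|zv|$ and $\log\|zg\|$ in one affine space, which carries an invariant constant $m$-form $\Omega$. Chapter 2 shows that $\mathcal L_n^G/c_n$ is the integral of $\Omega$ over an affine simplex. Chapter 3 shows that $\Omega$ restricts to $\omega$ on $\mathbb H$, and obtains (2) by joining the geodesic simplex to the affine one.

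**Example.** Let $n=2$. The Pauli matrices divided by $2$ form an orthonormal frame in hyperbolic $3$-space, and $\omega$ takes the value $3i/2$ on this frame. Since $c_2=-2/3$, we get $c_2\omega=-i\,\mathrm{vol}$. This agrees with Lobachevsky's formula, because (1) is then $\pm i$ times the Bloch–Wigner function of the cross-ratio.

**Remark.** The factor $c_n$ differs from the one printed in [G, Section 5.6], which is $1/24$ for $n=2$. Up to sign conventions, it agrees with the factor in the theorem of Rojas discussed next.

**4. Earlier work.** Goncharov's proof constructs a smooth cocycle $\psi_n$ on the symmetric space, extends it to a compactification, and moves the base point to the boundary. It then differentiates $\psi_n$ and identifies the resulting Lie algebra cocycle by means of the Amitsur–Levitzki theorem, the cohomology of $SU(n)$, and a test integral. Convergence is obtained from resolution of singularities, and the simplification of $r_{m-1}$ is taken from [GZ].

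Rojas [R] proved that, for hyperplanes with no common point, $\mathcal L_n^G$ is a multiple of the improper integral of $\omega$ over an ideal simplex. Portner [P] had obtained a closely related identity for real configurations. To reach Theorem 1.1 from such an identity one must still move the vertices into the symmetric space and treat the degenerate configurations. We neither use nor reprove these identities.

Several ingredients below come from earlier work.

- The use of logarithms of Hermitian forms, definite or of rank one, is Goncharov's, as is the link with the cocycle of Bott [Bt].
- Up to normalization, Lemma 2.1 in integrated form and Proposition 3.1 correspond to Proposition 5.3 and the first assertion of Theorem 5.7 in [G]. Here each is proved by a direct calculation. The first uses the expansion in $\partial,\bar\partial$ of [G, Section 2.4], and the second uses the classical formula for the moments of a sphere.
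- On smooth functions, the constant form $\Omega$ appears, up to a factor, in the logarithmic transgression theorem of [R].
- The sectors in Lemma 2.2 are modelled on those of Hepp [H].

The simplification comes from allowing logarithmic singularities in the affine space and making a single straight-line homotopy there. This requires no compactification, Lie algebra cohomology, or resolution of singularities. The tools are the theorems of Stokes and Fubini, Schur's lemma, and the degree of a proper map.

The regulator map on Bloch's complex in [G, Chapter 2] is a separate construction, which we do not treat. As explained in [KLL], its simplicial formula has to be modified to give a map of complexes.

## 2 The Grassmannian polylogarithm as the volume of an affine simplex

**1. The form $\rho$.** For smooth real functions $\varphi_1,\dots,\varphi_m$ on an open subset of $P$, put
$$
\rho(\varphi_1,\dots,\varphi_m)=\frac1{(m-1)!}\,\mathrm{Alt}_m\bigl(\varphi_1\,d\varphi_2\wedge\dots\wedge d\varphi_m\bigr).
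$$
In local coordinates $\xi_1,\dots,\xi_{m-1}$, expansion along the first column gives
$$
\rho=\det\Bigl(\varphi_j,\frac{\partial\varphi_j}{\partial\xi_1},\dots,\frac{\partial\varphi_j}{\partial\xi_{m-1}}\Bigr)_{j=1}^m\,d\xi_1\wedge\dots\wedge d\xi_{m-1}.\tag{3}
$$

**Lemma 2.1.** *Away from the zeros and poles of the $f_j$,*
$$
r_{m-1}(f_1,\dots,f_m)=c_n\,\rho(\log|f_1|,\dots,\log|f_m|).
$$

**Proof.** Put $\varphi_j=\log|f_j|$, so that $i\,d\arg f_j=(\partial-\bar\partial)\varphi_j$. For linear combinations $D_2,\dots,D_m$ of $\partial$ and $\bar\partial$, the form
$$
\mathrm{Alt}_m(\varphi_1\,D_2\varphi_2\wedge\dots\wedge D_m\varphi_m)
$$
is multilinear and symmetric in the $D_j$. It therefore depends linearly on the polynomial $D_2\cdots D_m$, in which $\partial,\bar\partial$ are replaced by commuting variables $S,T$. A form of top degree on $P$ has type $(n-1,n-1)$, so only the coefficient of $S^{n-1}T^{n-1}$ matters.

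The polynomial corresponding to $r_{m-1}$ is
$$
\frac1{m!}\sum_{j=0}^{n-1}\binom m{2j+1}(S+T)^{2j}(S-T)^{m-1-2j}=\frac{2^{m-1}}{m!}\cdot\frac{S^m+T^m}{S+T},
$$
and its coefficient is $(-4)^{n-1}/m!$. The polynomial corresponding to $\rho$ is $(S+T)^{m-1}/(m-1)!$, and its coefficient is $1/(n-1)!^2$. The ratio is $c_n$. ∎

**2. Convergence.** For a non-zero column vector $v$, consider the function $\lambda_v=\log(|zv|/\|z\|)$ on $P$.

**Lemma 2.2.** *Fix a finite set $L$ of non-zero column vectors and a number $M$. There is an integrable density on $P$ which dominates $|\rho(\varphi_1,\dots,\varphi_m)|$ whenever each $\varphi_j$ has the form*
$$
f+\sum_{v\in L}a_v\lambda_v,\qquad f\in C^\infty(P),\quad \|f\|_{C^1}\le M,\quad |a_v|\le M.\tag{4}
$$

**Proof.** Enlarge $L$ so that it spans $\mathbb C^n$, and discard the hyperplanes $zv=0$, $v\in L$. Given an ordered basis $y_1,\dots,y_n$ taken from $L$, let $k(v)$ be the least $k$ with $v\in\langle y_1,\dots,y_k\rangle$. Define a *sector* in $P$ by
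$$
|zy_1|\le\dots\le|zy_n|,\qquad |zv|\ge|zy_{k(v)}|\quad\text{for all } v\in L.
$$
These finitely many sectors cover the complement of the hyperplanes. Indeed, given $z$, choose $y_k$ successively to minimize $|zv|$ among the $v\in L$ outside $\langle y_1,\dots,y_{k-1}\rangle$.

On one sector, normalize $zy_n=1$ and use the coordinates $w_k=zy_k/zy_{k+1}$, $k<n$. They satisfy $0<|w_k|\le1$. The vector $z$ is a nowhere vanishing polynomial function of $w$, and
$$
zv=w_{k(v)}\cdots w_{n-1}\,Q_v(w),
$$
where $Q_v$ is a polynomial with $|Q_v|\ge1$ on the sector. Hence a function $\varphi$ of the form (4) is a combination of the $\log|w_k|$ with bounded coefficients, plus a function whose value and first derivatives are bounded on the sector. In polar coordinates $w_k=R_ke^{i\alpha_k}$ this gives
$$
\varphi=O\Bigl(1+\sum_k|\log R_k|\Bigr),\qquad \frac{\partial\varphi}{\partial R_k}=O(R_k^{-1}),\qquad \frac{\partial\varphi}{\partial\alpha_k}=O(R_k),
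$$
with constants depending only on $L$ and $M$. The factors $R_k^{-1}$ and $R_k$ cancel in the determinant (3). Thus
$$
|\rho|\le C\Bigl(1+\sum_k|\log R_k|\Bigr)\prod_k dR_k\,d\alpha_k ,
$$
which is integrable over $0<R_k\le1$. ∎

**3. The affine space.** To a non-zero column vector $v$ and a point $p=ge\in\mathbb H$ attach the functions
$$
u_v(z)=\log|zv|,\qquad u_p(z)=\log\|zg\|.
$$
Let $E$ be the real vector space spanned by $C^\infty(P)$ and all the $\lambda_v$, where functions which agree outside finitely many hyperplanes are identified. The affine space $A=u_e+E$ contains every $u_v$ and every $u_p$. The group $G$ acts on $E$ and $A$ by $(gu)(z)=u(zg)$, and
$$
gu_v=u_{gv},\qquad gu_p=u_{gp}.
$$
By Lemma 2.2 we can define an alternating $\mathbb R(n-1)$-valued form on $E$ by
$$
\Omega(\varphi_1,\dots,\varphi_m)=\frac{m!}{(2\pi i)^{n-1}}\int_P\rho(\varphi_1,\dots,\varphi_m).
$$
It is $G$-invariant, since $G$ acts on $P$ by orientation preserving diffeomorphisms.

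We regard $\Omega$ as a constant form on $A$. For a map $F$ from an $m$-dimensional polytope $K$ to $A$, this just means that we write
$$
\int_KF^*\Omega=\int_K\Omega\Bigl(\frac{\partial F}{\partial q_1},\dots,\frac{\partial F}{\partial q_m}\Bigr)dq_1\cdots dq_m .
$$
Here the $q_j$ are oriented coordinates on $K$, and the derivatives are taken at fixed $z$.

Take the affine simplex $F(t)=\sum_{j=0}^m t_ju_{v_j}$. In the coordinates $t_1,\dots,t_m$ its derivatives are $\log|zv_j/zv_0|$, and $\Delta^m$ has volume $1/m!$. By Lemmas 2.1 and 2.2, the integral (1) converges absolutely and
$$
\mathcal L_n^G([v_0],\dots,[v_m])=c_n\int_{\Delta^m}\Bigl(\sum_jt_ju_{v_j}\Bigr)^*\Omega.\tag{5}
$$

**4. Independence of the vectors.** The following lemma serves only to justify the notation in (1).

**Lemma 2.3.** *The integral (5) is unchanged when a vector $v_j$ is multiplied by a non-zero scalar.*

**Proof.** By skew-symmetry in the vertices we may assume $j=1$. Put $\varphi_k=\log|zv_k/zv_0|$. Adding a constant to $\varphi_1$ changes $\rho$ by a multiple of
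$$
\rho(1,\varphi_2,\dots,\varphi_m)=\Phi^*\mathrm{vol},\qquad \Phi=(\varphi_2,\dots,\varphi_m):U\to\mathbb R^{m-1}.
$$
Here $U\subset P$ is the complement of the hyperplanes $zv_k=0$, $k\ne1$. We show that this form has integral zero.

If the vectors $v_k$, $k\neq1$, do not span $\mathbb C^n$, then $\Phi$ factors through a projective space of smaller dimension, and the form vanishes.

If they span, the numbers $|zv_k|$, $k\ne1$, divided by their sum, define a continuous map $P\to\Delta^{m-1}$. The set $U$ is the preimage of the interior, so $\Phi$ is proper. Since $m>n$, one of these vectors is a linear combination of the others. By the triangle inequality, the image misses a neighbourhood of the corresponding vertex. So $\Phi$ is not onto and has degree zero. Thus $\int_U\Phi^*(\chi\,\mathrm{vol})=0$ for every smooth compactly supported $\chi$. Let $\chi$ increase to $1$, and apply Lemma 2.2 and dominated convergence. ∎

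## 3 The symmetric space and the Borel class

**1. Restriction of $\Omega$ to the symmetric space.**

**Proposition 3.1.** *The pull-back of $\Omega$ by the map $p\mapsto u_p$ is $\omega$.*

**Proof.** Both forms are invariant, so we compare them at $e$. The derivative of $u_p$ in the direction of a Hermitian matrix $X$ is
$$
\varphi_X(z)=\frac{d}{dt}\Big|_{t=0}\log\|z\exp(tX)\|=\frac{zXz^*}{zz^*}.
$$
Let $\theta$ be the matrix of linear forms $\theta_{jk}(X)=X_{jk}$, whose entries we multiply in the exterior algebra. Then $\omega_e=\mathrm{tr}\,\theta^m$. Moving the first factor to the end shows that $\mathrm{tr}\,\theta^{2k}=0$ for $k\ge1$.

Let $\mu$ be the $U(n)$-invariant volume form on $P$ of total mass one. We claim that, for $\|z\|=1$,
$$
\rho(\varphi_{X_1},\dots,\varphi_{X_m})=\frac{(2\pi i)^{n-1}}{(n-1)!^2}\,\bigl[(z\theta z^*)(z\theta^2z^*)^{n-1}\bigr](X_1,\dots,X_m)\;\mu.\tag{6}
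$$
By unitary equivariance it suffices to check this at $z=(0,\dots,0,1)$. In the chart $z=(w,1)$,
$$
\varphi_X=X_{nn}+\sum_{k<n}(X_{kn}w_k+X_{nk}\bar w_k)+O(|w|^2).
$$
By (3), the left side of (6) at $w=0$ is
$$
\Bigl[\theta_{nn}\prod_{k<n}\theta_{kn}\theta_{nk}\Bigr](X_1,\dots,X_m)\ \bigwedge_{k<n}dw_k\wedge d\bar w_k .
$$
Now (6) follows from the identities
$$
\prod_{k<n}\theta_{kn}\theta_{nk}=\frac{(-1)^{n-1}}{(n-1)!}\bigl((\theta^2)_{nn}\bigr)^{n-1},\qquad
\bigwedge_{k<n}dw_k\wedge d\bar w_k=\frac{(-2\pi i)^{n-1}}{(n-1)!}\,\mu\quad\text{at }w=0.
$$
The first holds because $(\theta^2)_{nn}=-\sum_{k<n}\theta_{kn}\theta_{nk}$. The second holds because the Fubini–Study volume of $P$ is $\pi^{n-1}/(n-1)!$.

To integrate (6), consider the operator $\int_P(z^*z)^{\otimes n}\mu$ on $(\mathbb C^n)^{\otimes n}$. It is self-adjoint, has trace one, and commutes with $U(n)$. Its image lies in the irreducible representation $\mathrm{Sym}^n\mathbb C^n$, of dimension $\binom mn$. By Schur's lemma it is the orthogonal projector onto this subspace divided by $\binom mn$, namely $\frac{(n-1)!}{m!}\sum_{\sigma\in S_n}\sigma$. Taking its trace against $Y_1\otimes\dots\otimes Y_n$ gives
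$$
\int_P\prod_{k=1}^n(zY_kz^*)\,\mu=\frac{(n-1)!}{m!}\sum_{\sigma\in S_n}\ \prod_{\text{cycles }(k_1\dots k_l)\text{ of }\sigma}\mathrm{tr}(Y_{k_1}\cdots Y_{k_l}).
$$
This identity is multilinear, so it holds whenever the entries of different $Y_k$ commute.

Take $Y_1=\theta$ and $Y_2=\dots=Y_n=\theta^2$. A cycle not containing $1$ contributes the trace of an even power of $\theta$, which is zero. Only the $(n-1)!$ cycles of length $n$ remain, and each contributes $\mathrm{tr}\,\theta^m$. Therefore
$$
\int_P\rho(\varphi_{X_1},\dots,\varphi_{X_m})=\frac{(2\pi i)^{n-1}}{m!}\,(\mathrm{tr}\,\theta^m)(X_1,\dots,X_m),
$$
as required. ∎

**2. Proof of Theorem 1.1.** Write $x=[v]$. For $g_0,\dots,g_k\in G$, join the geodesic simplex to the affine simplex by straight segments:
$$
F_{g_0,\dots,g_k}(s,t)=(1-s)\,u_{I(t)}+s\sum_{j=0}^kt_j\,u_{g_jv},\qquad (s,t)\in[0,1]\times\Delta^k,
$$
where $I=I_{g_0e,\dots,g_ke}$. These maps to $A$ are equivariant and compatible with faces. Put
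$$
\eta(g_0,\dots,g_{m-1})=\int_{[0,1]\times\Delta^{m-1}}F^*_{g_0,\dots,g_{m-1}}\Omega .
$$

The function $u_p(z)-u_e(z)$ is smooth on $\mathbb H\times P$, and $I$ is Lipschitz. So, for fixed $g_j$, the derivatives of $F$ in $s$ and $t$ have the form (4), with $L=\{g_jv\}$ and with $M$ independent of $(s,t)$. By Lemma 2.2, the integral defining $\eta$ converges absolutely as an integral in $(s,t,z)$, and so do the integrals over faces used below. The integrand is a Borel function of $(g_0,\dots,g_{m-1},s,t,z)$, so $\eta$ is a Borel function. It is invariant because $\Omega$ is.

Now let $F=F_{g_0,\dots,g_m}$ and $K=[0,1]\times\Delta^m$. Fix a point $z\in P$ outside the hyperplanes $zg_jv=0$, and local coordinates near it. The value and the $m-1$ first derivatives of $F(s,t)-u_e$ at $z$ define a Lipschitz map
$$
J_z:K\longrightarrow\mathbb R^m .
$$
By (3), on a facet of $K$ with coordinates $q_1,\dots,q_m$, the coefficient of $\rho(\partial F/\partial q_1,\dots,\partial F/\partial q_m)$ at $z$ is the Jacobian of $J_z$. The volume form of $\mathbb R^m$ is closed, so the Stokes formula gives $\int_{\partial K}J_z^*\mathrm{vol}=0$. Integrating over $z$ and applying Fubini's theorem, we obtain
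$$
\int_{\partial K}F^*\Omega=0 .
$$

Let $\Delta_j^m$ be the face $t_j=0$ of $\Delta^m$. Then
$$
\partial K=\{1\}\times\Delta^m-\{0\}\times\Delta^m-\sum_{j=0}^m(-1)^j\,[0,1]\times\Delta^m_j .
$$
By (5), the integral over $\{1\}\times\Delta^m$ is $c_n^{-1}\mathcal L_n^G(g_0x,\dots,g_mx)$. By Proposition 3.1, the integral over $\{0\}\times\Delta^m$ is $B(g_0,\dots,g_m)$. The alternating sum over the remaining facets is $\delta\eta(g_0,\dots,g_m)$. This proves (2). ∎
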